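\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\tr}{tr}

\title{Optimal cell decomposition in $P$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

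\begin{abstract}
We show that a definable set in a $P$-minimal structure is a finite disjoint union of classical cells, clustered cells of order 1, and cells whose fibers are cosets of a lattice. Functions to the value group can be prepared on these cells, and over $\Q_p$ the third kind does not occur. The list cannot be shortened: for every lattice in every $p$-adic field, we construct a $P$-minimal structure on that field with a lattice cell that cannot be split in any $P$-minimal expansion. This settles a question of Chambille, Cubides Kovacsics and Leenknegt on the order of clustered cells, and two questions of Cubides Kovacsics and Nguyen on definable Skolem functions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine exactly which cells are needed to describe the definable sets of a $P$-minimal structure. We prove the following two results (see Theorems \ref{thm:main}, \ref{thm:pmin} and \ref{thm:optimal} for the full statements).

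\begin{thmA}
Every definable set $X\subseteq S\times K$ is a finite disjoint union of classical cells, regular clustered cells of order $1$, and lattice cells. If $K\equiv\Q_p$, the first two kinds suffice.
\end{thmA}

\begin{thmB}
Let $F$ be a finite extension of $\Q_p$ and $\Lambda\subseteq F$ a lattice. There is a $P$-minimal structure on $F$ with a definable family of cosets of $\Lambda$ such that, in every $P$-minimal expansion, every finite definable partition of the family leaves some coset undivided.
\end{thmB}

Informally, the center of a classical cell is a definable function, and the center of a clustered cell of order $k$ is a definable family of unions of $k$ balls. A cell of order 1 thus has a ball-valued function as its center. A lattice cell is a family of cosets of rescaled copies of one additive group, such as $\Z_p+p^j\cO_F$. Those occurring in Theorem A are very special clustered cells: there is a single leaf for each center, and the order is a power of $p$.

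Cell decomposition for $p$-adic semi-algebraic sets is due to Denef \cite{Den86}. Mourgues \cite{Mou} showed that classical cells suffice in a $P$-minimal field precisely when it has definable Skolem functions. Cubides Kovacsics and Nguyen \cite{CN} then found a $P$-minimal field without such functions. Their example is a reduct of the subanalytic structure on a non-standard field. They asked whether $P$-minimal structures on the $p$-adic fields themselves always have Skolem functions, and whether such functions can always be obtained by passing to a $P$-minimal expansion \cite[Questions 1 and 2]{CN}. By Theorem B, the answer to both questions is no.

The result we improve is the theorem of Chambille, Cubides Kovacsics and Leenknegt \cite[Theorem 7.1]{CCL}, which decomposes any definable set into classical cells and regular clustered cells of unspecified finite order. They asked whether order 1 is enough \cite[Question 7.4]{CCL}. In \cite{note} they proved that the tree of centers of a cell of minimal order branches uniformly at each height, and that $p$ divides the number of branches at its lowest node. They also suggested that the non-rigid balls in models of $\mathrm{Th}(\Q_p)$ found in \cite{HMR} might lead to a counterexample. We find that the answer depends on the field. It is positive for $\Q_p$, while over every other $p$-adic field no bound on the order is valid for all $P$-minimal structures (Corollary \ref{cor:dichotomy}).

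Our decomposition also prepares definable functions to the value group. In the presence of Skolem functions this is due to Darni\`ere--Halupczok \cite{DH} and Cubides Kovacsics--Delon \cite{CD}, and a version for all $P$-minimal fields was asked for in \cite{CD}. We use the main results of these two papers for this part.

As in \cite{CN}, the structure of Theorem B remembers a function only up to a fixed error. Its $P$-minimality cannot be inherited from the subanalytic structure, and we prove it by a back-and-forth argument with pseudo-limits in the style of Kaplansky \cite{Kap}. The function is a series whose exponents accumulate at $0$, like Abhyankar's series $\sum t^{-1/p^n}$ \cite{Abh}. The principle that a sufficiently transcendental function generates a tame structure is known from the real case \cite{LeGal}.

\subsection{Notations and preliminary results}

We mostly keep the notation of \cite{CCL}. The field $K$ is elementarily equivalent to a finite extension $F$ of $\Q_p$. It has valuation $\ord$, value group $\Gamma_K$, valuation ring $\cO_K$ and a fixed uniformizer $\pi$. The ball of radius $\gamma\in\Gamma_K$ around $a$ is $B_\gamma(a)=\{x\mid \ord(x-a)\geqslant\gamma\}$. A \emph{generalized ball} is a ball or a point, and points have radius $\infty$. With $\ac_m\colon K^\times\to(\cO_K/\pi^m)^\times$ the angular component map normalized by $\ac_m(\pi)=1$, put
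\[Q_{n,m}=\{x\in K^\times\mid \ord x\equiv 0 \bmod n,\ \ac_m(x)=1\}.\]

An expansion of $K$ is \emph{$P$-minimal} \cite{HM} if, in all elementarily equivalent structures, every definable subset of the field is definable in the ring language. Parameters are allowed. We treat $\Gamma_K$ as a second sort, so a parameter set $S$ may involve variables of both sorts, and $X_s$ is the fiber of $X\subseteq S\times K$ over $s$. Apart from standard valuation theory, we rely on the following results.

\begin{fact}[\cite{Mac,PR}]\label{fact:qe}
The theory of $F$ eliminates quantifiers in the ring language with constants for the elements of $F$ and predicates for the $n$-th powers. A relatively algebraically closed subfield of a model that contains $F$ is an elementary substructure.
\end{fact}

\begin{fact}[\cite{Clu,CL}]\label{fact:gamma}
In a $P$-minimal structure, let $Y\subseteq S\times\Gamma_K$ and finitely many functions $Y\to\Gamma_K$ be definable. Then $Y$ has a finite partition into sets
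\[\{(s,\gamma)\in S'\times\Gamma_K\mid \alpha(s)\ \square_1\ \gamma\ \square_2\ \beta(s),\ \gamma\equiv k\bmod n\}\]
on which each function has the form $\delta(s)+a(\gamma-k)/n$. Here $S',\alpha,\beta,\delta$ are definable, $a,k,n$ are integers, and each $\square_i$ is $<$ or no condition.
\end{fact}

In particular, a non-empty definable subset of $\Gamma_K$ that is bounded above (below) has a maximum (minimum).

\begin{fact}\label{fact:prep}
In a $P$-minimal structure, let $\Phi\colon K\to\Gamma_K^d$ be definable. There are a finite set $C\subseteq K$ and $m_0\in\N$ such that $\Phi$ is constant on $B_{\gamma+m_0}(t)$ whenever $B_\gamma(t)\cap C=\emptyset$.
\end{fact}

Indeed, every definable subset of $K\times\Gamma_K^d$ is semi-algebraic by \cite[Theorem 1.3]{DH} and \cite[Theorem (C)]{CD}. By Denef's preparation theorem \cite{Den84,Den86}, $K$ is then a finite union of cells on each of which $\Phi$ depends only on $\ord(t-c)$, where $c$ is the center. Take for $C$ the set of centers.

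\subsection{Cells}

A \emph{cell condition} over $S$ is a formula
\[C(s,c,t):=\ s\in S\ \wedge\ \alpha(s)\ \square_1\ \ord(t-c)\ \square_2\ \beta(s)\ \wedge\ t-c\in\lambda Q_{n,m},\]
with $\alpha,\beta\colon S\to\Gamma_K$ definable and $\lambda\in K$. Substituting a definable function $c(s)$ for $c$ gives a \emph{classical cell}. If $\lambda\neq0$, the solutions $t$ with $\ord(t-c)=\gamma$, when there are any, form a ball of radius $\gamma+m$, the \emph{leaf} at height $\gamma$. For definable $\Sigma\subseteq S\times K$, put $C^\Sigma=\{(s,t)\mid\exists c\in\Sigma_s\ C(s,c,t)\}$. The next definition spells out Definition 6.2 of \cite{CCL}, together with the Definitions 3.4, 3.6 and 5.4 on which it rests.

\begin{definition}\label{def:clustered}
Let $C$ be a cell condition with $\lambda\neq0$ and both squares equal to $<$, and let $\rho(s)$ be the height of its top leaf. Then $X=C^\Sigma$ is a \emph{regular clustered cell of order $k$} if each $\Sigma_s$ is a disjoint union of $k$ balls of radius $\rho(s)+m$, and
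\begin{enumerate}
\item $\ord$ is constant on $\Sigma_s$, with value at most $\alpha(s)$;
\item every ball in $X_s$ that meets $\Sigma_s$ has radius greater than $\rho(s)$;
\item the isomorphism type of the tree spanned by the $k$ balls is independent of $s$;
\item centers $c,c'$ from different balls give disjoint sets, and $\ord(c-c')\leqslant\alpha(s)$ if $\beta-\alpha>2$ on $S$.
\end{enumerate}
\end{definition}

For $k=1$, conditions (2)--(4) are automatic.

\begin{definition}\label{def:lattice}
A \emph{lattice} is an additive group $\Lambda$ with $\pi^M\cO_K\subseteq\Lambda\subseteq\cO_K$ for some $M\in\N$. Taking $M$ minimal, the \emph{order} of $\Lambda$ is the index $[\Lambda:\pi^M\cO_K]$, which is a power of $p$. For $\gamma\in\Gamma_K$ put $\Lambda[\gamma]=x\Lambda$, where $x$ is any element of $Q_{1,M+1}$ with $\ord x=\gamma$.

A definable set $X\subseteq S\times K$ is a \emph{lattice cell} of type $\Lambda$ if each $X_s$ is a coset of $\Lambda[\gamma(s)]$, for a definable function $\gamma\colon S\to\Gamma_K$. Its order is that of $\Lambda$.
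\end{definition}

Lattices of order 1 are balls. If $K\equiv\Q_p$ there are no others, since the groups $\cO_K/\pi^M$ are cyclic.

\begin{lemma}\label{lem:latticecell}
Let $X$ be a lattice cell of order $k$, with $\gamma$ and $M$ as above, and let $m\geqslant1$. Suppose that $\ord t<\gamma(s)-m$ on $X$. Then $X$ is a regular clustered cell of order $k$, described with $Q_{1,m}$ and having one leaf for each center.
\end{lemma}

\begin{proof}
Put $\rho=\gamma+M-m$, and let $C$ be the condition $\rho(s)-1<\ord(t-c)<\rho(s)+1\wedge t-c\in Q_{1,m}$. Let $\Sigma_s=X_s-x$, where $x\in Q_{1,m}$ has order $\rho(s)$. The maximal balls of $X_s$ are $k$ balls of radius $\rho(s)+m$. Hence $\Sigma_s$ does not depend on $x$, we have $X=C^\Sigma$, and conditions (2) and (4) hold. The tree in (3) is that of $\Lambda$. Finally, $\ord$ is constant on $X_s$ and smaller than $\rho(s)$, which gives (1).
\end{proof}

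Section \ref{sec:orbits} studies finite orbits of balls under automorphisms, and Section \ref{sec:decomp} derives Theorem A. Section \ref{sec:limits} contains the transcendence result behind our examples, which are shown to be $P$-minimal in Section \ref{sec:structure}. In Section \ref{sec:optimal} we complete the proof of Theorem B and draw its consequences.

\section{Finite orbits of balls}\label{sec:orbits}

Let $K$ be $P$-minimal, let $\KK$ be a sufficiently saturated and strongly homogeneous elementary extension, and let $s$ be a finite tuple in $\KK$. We say \emph{$s$-definable} for definable over $K\cup\{s\}$. Orbits are taken under $G=\mathrm{Aut}(\KK/K,s)$, so a definable set is $s$-definable if and only if it is $G$-invariant. The goal of this section is to replace the set $C$ of Fact \ref{fact:prep} by $s$-definable data.

\begin{definition}\label{def:control}
Let $D_1=\{0\},D_2,\dots,D_r$ be generalized balls. Let $d_i(t)$ be the radius of the smallest generalized ball containing $t$ and $D_i$, and put $d(t)=\max_i d_i(t)$. The list \emph{controls} a function $\Phi$ on $\KK$ \emph{at depth} $m\geqslant1$ if $\Phi$ is constant on $B_{d(t)+m}(t)$ for every $t$.
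\end{definition}

\begin{proposition}\label{prop:control}
Every $s$-definable function $\Phi\colon\KK\to\Gamma_\KK^d$ is controlled, at some depth $m\in\N$, by a list of generalized balls each of which is $s$-definable.
\end{proposition}

The first lemma is a variant of the averaging arguments in \cite{Den84} and \cite[Lemma 3.3]{note}.

\begin{lemma}\label{lem:orbit}
Let $E$ be a generalized ball of radius $\delta$ whose orbit has finite size $N$. If $E$ is a point, it is $s$-definable. Otherwise, the ball of radius $\delta-\ord(N!)$ around $E$ is $s$-definable.
\end{lemma}

\begin{proof}
An element of $\Gamma_\KK$ fixed by a positive power of $\sigma\in G$ is fixed by $\sigma$, because $\sigma$ preserves the ordering. In particular $\delta$ is $G$-invariant. Suppose that $\sigma E\neq E$, take $b\in E$ and put $x=\sigma b-b$. Then $\ord x$ depends only on $E$ and $\sigma E$, so it is fixed by $\sigma^{N!}$, and hence by $\sigma$. All angular components are $G$-invariant as well. Thus $\sigma^jx/x\in1+\pi^m\cO_\KK$ for all $j,m\in\N$, and
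\[\delta\leqslant\ord(\sigma^{N!}b-b)=\ord\Big(\sum_{j<N!}\sigma^jx\Big)=\ord x+\ord(N!).\]
This is impossible if $\delta=\infty$. Otherwise it says that $\sigma$ preserves the ball in the statement.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $D$ be an $s$-definable ball of radius $\gamma$, let $M\in\N$, and let $Y$ be the union of an orbit of subballs of $D$ of radius $\gamma+M$. Then $Y$ is a coset of $\Lambda[\gamma]$ for some lattice $\Lambda$. If $Y$ meets $B_{\gamma-m}(0)$ for some $m\in\N$, then $Y$ is a ball.
\end{lemma}

\begin{proof}
For $m\in\N$, each element of the finite group $B_{\gamma-m}(0)/B_{\gamma+M}(0)$ is $s$-definable, since it can be described using $\gamma$, an integer and an angular component. This proves the last assertion. It also shows that $\sigma B-\sigma B'=B-B'$ for $\sigma\in G$ and subballs $B,B'\subseteq D$ of radius $\gamma+M$. So $G$ acts on these subballs by translations, through a homomorphism $G\to B_\gamma(0)/B_{\gamma+M}(0)$. The orbits are the cosets of the image, which has the form $\Lambda[\gamma]/B_{\gamma+M}(0)$.
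\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
Take $C$ and $m_0$ as in Fact \ref{fact:prep}. Call a ball of radius $\gamma$ \emph{active} if it has a subball of radius $\gamma+m_0$ on which $\Phi$ is not constant. Call a point active if all balls around it are. This notion is $G$-invariant, a ball containing an active ball is active, and every active generalized ball meets $C$.

If $c\in C$ lies in an active ball, then by Fact \ref{fact:gamma} it lies in a smallest active generalized ball $E_c$. Every active generalized ball contains some $E_c$. Therefore the minimal active generalized balls form a finite $G$-invariant set $\mathcal E$, and each active ball contains one of them. By Lemma \ref{lem:orbit} there is $k\in\N$ such that, on lowering their radii by $k$, all members of $\mathcal E$ become $s$-definable (points are left unchanged). Let $D_2,\dots,D_r$ be the resulting generalized balls.

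If $d(t)<\infty$, the ball $B_{d(t)+k+1}(t)$ contains no member of $\mathcal E$, so it is not active. Hence the list controls $\Phi$ at depth $k+1+m_0$.
\end{proof}

\section{A decomposition into cells of order 1 and lattice cells}\label{sec:decomp}

We can now give the full version of Theorem A.

\begin{theorem}\label{thm:main}
Let $X\subseteq S\times K$ and $g_1,\dots,g_d\colon X\to\Gamma_K$ be definable in a $P$-minimal structure. There are $n,m\geqslant1$ and a finite partition of $X$ into cells over definable subsets of $S$, all described with $Q_{n,m}$, of the following kinds:
\begin{itemize}
\item[(i)] classical cells;
\item[(ii)] regular clustered cells of order $1$;
\item[(iii)] lattice cells of order $p^j>1$, which are also regular clustered cells of order $p^j$ with one leaf for each center.
\end{itemize}
On a cell of kind (i) or (ii) with $\lambda\neq0$, each $g_l$ has the form
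\[g_l(s,t)=\delta(s)+a\,\frac{\ord(t-c)-\ord\lambda}{n},\]
where $\delta$ is definable, $a\in\Z$, and $c$ is any center over $s$. On the other cells, $g_l$ depends only on $s$. One may also require that in (ii) and (iii) the set of centers has no definable section.
\end{theorem}

\begin{proof}
For $s\in S(\KK)$, let $\Phi_s(t)=(1,g_1(s,t),\dots,g_d(s,t))$ if $t\in X_s$, and $\Phi_s(t)=0$ otherwise. That given formulas define a list controlling $\Phi_s$ at depth $m$ is a first-order condition on $s$, and it persists when $m$ increases. By Proposition \ref{prop:control} and compactness, a single depth $m\geqslant2$ works for all $s$.

Fix $s$ and a controlling list $D_1,\dots,D_r$ of $s$-definable generalized balls, with radii $\delta_i$. Let $V_i$ be the set of $t\in X_s$ for which $i$ is the least index with $d_i(t)=d(t)$. All the functions $d_j$ are constant on $B_{d(t)+1}(t)$. Consequently,
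\begin{equation}\label{eq:V}
t\in V_i\ \Longrightarrow\ B_{d_i(t)+m}(t)\subseteq V_i,\text{ and $\Phi_s$ is constant on this set.}
\end{equation}
We partition each $V_i$ into $s$-definable cells, treating two parts separately.

\smallskip
\textbf{The outer part.} This consists of the $t\in V_i\setminus D_i$ with $d_i(t)\leqslant\delta_i-m$. For such $t$ and $c\in D_i$, neither $\ord(t-c)=d_i(t)$ nor $\ac_m(t-c)$ depends on $c$. By \eqref{eq:V}, the outer part is a union of leaves $\{t\mid\ord(t-c)=\gamma,\ \ac_m(t-c)=u\}$, and $\Phi_s$ is constant on each of them. For each of the finitely many $u$, apply Fact \ref{fact:gamma} to the set of heights $\gamma$ that occur and to $\Phi_s$ as a function of $\gamma$. We obtain cell conditions with $s$-definable bounds on which the $g_l$ have the required form.

If $D_i$ is a point, these give classical cells. If not, then $i>1$, so $d_i(t)>d_1(t)=\ord t$ on $V_i$. All heights therefore satisfy $\ord c<\gamma\leqslant\delta_i-m$. For each non-empty cell, let $\alpha+1$ be its least height and $\rho=\beta-1$ its greatest. Taking the ball of radius $\rho+m$ around $D_i$ as the set of centers, we get a cell of kind (ii).

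\smallskip
\textbf{The inner part.} This is the rest of $V_i$. If $D_i$ is a point, it is empty or equal to $D_i$, which is a classical cell with $\lambda=0$. Otherwise it lies in the ball of radius $\delta_i-m+1$ around $D_i$, and by \eqref{eq:V} it is a union of balls of radius $\delta_i+m$ on which $\Phi_s$ is constant. Let $Y$ be the union of one orbit of these balls. Each $g_l$ is constant on $Y$, as its values form a finite orbit in $\Gamma_\KK$.

By Lemma \ref{lem:coset}, $Y$ is a coset of some $\Lambda[\gamma]$. If $Y$ is not a ball, that lemma also gives $\ord t<\gamma-m$ on $Y$, so $Y$ is of kind (iii) by Lemma \ref{lem:latticecell}. Suppose that $Y$ is a ball, of radius $\gamma'$ say. If $\ord t<\gamma'-m$ on $Y$, it is of kind (ii) by Lemma \ref{lem:latticecell}. If not, it is a finite union of classical cells with center $0$, described with $Q_{1,m}$.

\smallskip
By compactness, $S$ has a finite definable partition such that, over each part, the same formulas give such a decomposition of every $X_s$. Let $n$ be a common multiple of the moduli that occur, and split each cell according to the height modulo $n$, discarding empty fibers. In kind (ii) we enlarge the ball of centers to match the new top leaf, which preserves Definition \ref{def:clustered}(1). In kind (iii) only the base is partitioned. The form of the $g_l$ is preserved.

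Finally, if the set of centers of a cell of kind (iii) has a definable section, then each of its balls is definable, being a definable translate of the ball picked by the section. The cell then splits into cells of kind (ii). A cell of kind (ii) whose set of centers has a definable section is classical.
\end{proof}

\begin{corollary}\label{cor:Qp}
If $K\equiv\Q_p$, only cells of kinds (i) and (ii) occur. Moreover, every regular clustered cell is a finite disjoint union of regular clustered cells of order $1$.
\end{corollary}

\begin{proof}
All lattices have order 1, which gives the first statement. For the second, run the above proof on a regular clustered cell $X$, with no functions $g_l$. Each $X_s$ is open and closed, so there are no active points, and $D_1$ is the only point in the list. Since $\ord$ is constant and finite on $X_s$, the classical cells produced have fibers of the form $B_{\ord t+m}(t)$. As $m\geqslant2$, Lemma \ref{lem:latticecell} describes them as regular clustered cells of order 1, using $Q_{1,1}$.
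\end{proof}

\section{On the independence of certain pseudo-limits}\label{sec:limits}

We now turn to the examples. Fix a finite extension $F$ of $\Q_p$ and a prime $\ell\neq p$. In this section we introduce a function $f$ and show that its values at suitable non-standard points are independent in a strong sense (Proposition \ref{prop:indep}).

Let $y\in Q_{1,1}$, and let $q=a/b$ be a rational number with $p\nmid b$ such that $q\ord y$ lies in the value group. By Hensel's lemma there is a unique $y^q\in Q_{1,1}$ whose $b$-th power is $y^a$. These powers are semi-algebraic and multiplicative, and $\ord((1+\eta)^q-1)\geqslant\ord\eta$ when $\ord\eta>0$. From now on, put
\[S=\{y\in Q_{1,1}\mid\ord y<0\},\qquad d_n=\ell^{n!},\qquad q_n=n/d_n.\]
The sequence $(q_n)$ is non-increasing and tends to $0$. For $y\in S(F)$ define
\[f(y)=\sum_{\substack{n\geqslant1\\ d_n\mid\ord y}}\ \sum_{k=1}^n y^{k/d_n}.\]
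This is a finite sum for each $y$. Let $f_N$ be the part of the sum with $n\leqslant N$, which is a semi-algebraic function. We have $f(y)=f_N(y)$ if $d_{N+1}\nmid\ord y$. Estimating term by term, for $y\in S$ and $\ord\eta>0$ we get
\begin{align}
\ord\big(f(y)-f_N(y)\big)&\geqslant q_{N+1}\ord y,\label{eq:tail}\\
\ord\big((f-f_N)(y(1+\eta))-(f-f_N)(y)\big)&\geqslant q_{N+1}\ord y+\ord\eta.\label{eq:tail2}
\end{align}
We will also need the function $\nu\colon S(F)\to\{0,\dots,p-1\}$ given by $\nu(y)\equiv v_\ell(\ord y)\bmod p$, where $v_\ell$ is the $\ell$-adic valuation on $\Q$. If $q>0$ and $y^q$ is defined, then
\begin{equation}\label{eq:nu}
\nu(y^q)\equiv\nu(y)+v_\ell(q)\bmod p.
\end{equation}

Let $\MM$ be an $|F|^+$-saturated elementary extension of $(F,+,\cdot,f,\nu)$. This auxiliary structure is not $P$-minimal; our examples will be reducts of it. The properties just listed hold in $\MM$. Put
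\[Z=\{y\in S(\MM)\mid \ell^n\text{ divides }\ord y\text{ for all }n\in\N\}.\]
A subfield of $\MM$ is \emph{closed} if it contains $F$ and is relatively algebraically closed in $\MM$.

\subsection{Coarsened valuations}

Let $\theta\in\Gamma_\MM$ be greater than all integers. Let $w=w_\theta$ be the coarsening of $\ord$ by the convex subgroup $\{\gamma\mid n|\gamma|<\theta\text{ for all }n\in\N\}$. It has residue characteristic $0$, and it is henselian on every closed field $E$. The group $w(E^\times)$ is divisible, because $\Gamma_E$ is a $\Z$-group. By Hensel's lemma, the residue field of $(E,w)$ is relatively algebraically closed in that of $(\MM,w)$.

For non-zero $x,x'$, write $x\sim x'$ (or $x\sim_\theta x'$) if $w(x'/x-1)>0$. In that case $\ord x=\ord x'$, and $x'/x$ is an $n$-th power for every $n$. A point $z\in Z$ has \emph{level} $\theta$ if $|\ord z|$ and $\theta$ lie in the same archimedean class. Then $w(z)<0$, and
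\begin{equation}\label{eq:arch}
\text{for every $\delta>0$ in $w(\MM^\times)$ there is $n\in\N$ with }|w(z)|<n\delta.
\end{equation}

Let $E\subseteq L$ be subfields of $\MM$. The extension is \emph{$w$-immediate} if every element of $L^\times$ is $\sim$-equivalent to an element of $E$. It is \emph{$w$-Abhyankar} if $L$ is algebraic over $E(T_1\cup T_2)$, where the values of the elements of $T_1$ are $\Q$-linearly independent modulo $w(E^\times)$, and $T_2$ consists of $w$-units whose residues are algebraically independent over the residue field of $E$. We call $z\in L^\times$ \emph{new} if it is not $\sim$-equivalent to an element of $E$.

\begin{lemma}\label{lem:kappa}
Let $E\subseteq L$ be a $w$-Abhyankar extension of closed fields. Every finite subset of $L$ lies in a $w$-henselian intermediate field $L'$ such that, for each new $z\in L'$, there is a homomorphism $\kappa\colon L'^\times\to\Z$ with $\kappa(z)\neq0$.
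\end{lemma}

\begin{proof}
Let $L'$ be the henselization in $L$ of a suitable finite extension of $E(T)$, where $T\subseteq T_1\cup T_2$ is finite. The residue field $k'$ of $L'$ is finitely generated over the residue field $k$ of $E$. The group $w(L'^\times)/w(E^\times)$ is finitely generated and torsion-free, hence free. This settles the case $w(z)\notin w(E^\times)$.

Otherwise $z=eu$, with $e\in E^\times$ and $u$ in the group $U$ of $w$-units of $L'$. As $z$ is new, the residue $\bar u$ is not in $k$, so it is transcendental over $k$. Choose a valuation $v\colon k'^\times\to\Z$, trivial on $k$, with $v(\bar u)\neq0$. Then $e'u'\mapsto v(\bar u')$ is a well-defined homomorphism on $E^\times U$. It extends to $L'^\times$ because $L'^\times/E^\times U$ is free.
\end{proof}

\subsection{Independence}

For the rest of this section, $E\subseteq L$ is a $w$-Abhyankar extension of closed fields, and $z_1,\dots,z_r\in Z\cap L$ are new, pairwise inequivalent points of level $\theta$. Put
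\[a_N=(f_N(z_1),\dots,f_N(z_r))\in L^r,\qquad \varepsilon_N=q_{N+1}\max_j|w(z_j)|.\]
By \eqref{eq:arch}, $\varepsilon_N$ is eventually smaller than any given positive value. For $N'\geqslant N$, all coordinates of $a_{N'}-a_N$ have value at least $-\varepsilon_N$. Given a polynomial $P$ in $Y=(Y_1,\dots,Y_r)$, write $P(a+Y)=\sum_\alpha P_\alpha(a)Y^\alpha$.

\begin{proposition}\label{prop:indep}
Let $P\in L[Y]$ be non-zero. There is $\delta>0$ such that, for all large $N$:
\begin{itemize}
\item[(a)] $P(a_N)\neq0$, and $w(P_\alpha(a_N))\geqslant w(P(a_N))+\delta$ for all $\alpha\neq0$;
\item[(b)] $P(b)\sim P(a_N)$ for every $b\in\MM^r$ with $w(b_j-f_N(z_j))\geqslant-\varepsilon_N$ for all $j$.
\end{itemize}
\end{proposition}

The main work is in the linear case.

\begin{lemma}\label{lem:linear}
Let $c,\lambda_1,\dots,\lambda_r\in L$ with $\min_jw(\lambda_j)=0$, and put $s_N=\sum_j\lambda_jf_N(z_j)$. Then $w(c-s_N)$ is eventually constant and negative.
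\end{lemma}

\begin{proof}
Since $w(s_N-s_n)\geqslant-\varepsilon_n$ for $N\geqslant n$, it suffices to find one $n$ with $w(c-s_n)<-\varepsilon_n$. This follows from the two claims below, which concern
\[t_n=s_n-s_{n-1}=\sum_{j=1}^r\sum_{k=1}^n\lambda_jz_j^{k/d_n}.\]

\begin{claim}
For all large $n$, we have $w(t_n)<-\varepsilon_n$.
\end{claim}

Let $h$ be the maximum of $|w(z_j)|$ over the $j$ with $w(\lambda_j)=0$. Let $J$ be the set of $j$ with $w(\lambda_j)=0$ and $w(z_j)=-h$, and say $1\in J$. By \eqref{eq:arch}, for large $n$ all terms of $t_n$ with $j\notin J$ have value greater than $-(n-r)h/d_n$, since for such $j$ either $w(\lambda_j)>0$ or $|w(z_j)|<h$.

Let $\mathbf k$ be a maximal subfield of the valuation ring of $(L,w)$. It maps isomorphically onto the residue field and is relatively algebraically closed in $L$. For $j\in J$, choose $\mu_j,c_j\in\mathbf k^\times$ with $\mu_j\sim\lambda_j$ and $c_j\sim z_j/z_1$. The $c_j$ are distinct, because the $z_j$ are inequivalent. The roots $c_j^{1/d_n}$ are defined and lie in $\mathbf k$. There is $\delta>0$, independent of $n$ and $k$, such that
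\[w\big(\lambda_jz_j^{k/d_n}-\mu_jc_j^{k/d_n}z_1^{k/d_n}\big)\geqslant\delta-q_nh,\]
and the right-hand side is positive for large $n$. Up to an error of positive value, the terms with $j\in J$ therefore add up to
\[\sum_{k=1}^nu_kz_1^{k/d_n},\qquad\text{where }u_k=\sum_{j\in J}\mu_j\big(c_j^{1/d_n}\big)^k\in\mathbf k.\]
By the Vandermonde determinant, no $|J|$ consecutive $u_k$ all vanish. So the largest $k$ with $u_k\neq0$ satisfies $k>n-r$. As non-zero elements of $\mathbf k$ have value $0$, we find $w(t_n)=-kh/d_n\leqslant-h/d_n$. This is less than $-\varepsilon_n$ for large $n$, since $d_nq_{n+1}\to0$.

\begin{claim}
For all large $n$, we have $w(c-s_n)\leqslant w(t_n)$.
\end{claim}

Take $L'$ as in Lemma \ref{lem:kappa} containing $c$ and all $\lambda_j,z_j$, with homomorphisms $\kappa_j$ such that $\kappa_j(z_j)\neq0$. The field $L''=L'(z_1^{1/d_{n-1}},\dots,z_r^{1/d_{n-1}})$ contains $c-s_{n-1}$ and has degree $D\leqslant d_{n-1}^r$ over $L'$. Let $\xi=z_j^{k/d_n}$ with $1\leqslant k\leqslant n$. If $\xi\in L''$, its norm $x\in L'$ satisfies $x^{d_n}=z_j^{kD}$. Applying $\kappa_j$ gives $d_n\leqslant n\,d_{n-1}^r|\kappa_j(z_j)|$. Since $d_n=d_{n-1}^n$, this fails for large $n$. So we may assume that none of these elements $\xi$ lies in $L''$.

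Let $e>1$ be the degree of $\xi$ over $L''$. Its conjugates are multiples of $\xi$ by roots of unity, so their product is $\zeta\xi^e\in L''$ for a root of unity $\zeta$. Then $\zeta\in\MM$, hence $\zeta\in F$, and so $\xi^e\in L''$. The minimal polynomial of $\xi$ is thus $X^e-\xi^e$, and $\xi$ has trace $0$.

Let $\tr$ be the trace from $L''(z_1^{1/d_n},\dots,z_r^{1/d_n})$ to $L''$, divided by the degree. We have shown that $\tr(t_n)=0$, so
\[t_n=\tr(c-s_n)-(c-s_n).\]
As $L''$ is henselian of residue characteristic $0$, we have $w(\tr x)\geqslant w(x)$ for all $x$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
Part (b) follows from (a) by expanding $P$ around $a_N$, as soon as $\varepsilon_N\deg P<\delta$. Taking $b=a_{N'}$ in (b), we see that $w(P(a_N))$ is then eventually constant.

We prove (a) by induction on the degree, the case of constants being trivial. Let $P$ be non-constant, and apply the induction hypothesis to its non-zero partial derivatives $\partial_jP$. After multiplying $P$ by an element of $L^\times$, we find $\delta_0>0$ such that for all large $N$,
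\[\min_jw(\partial_jP(a_N))=0\qquad\text{and}\qquad w(P_\alpha(a_N))\geqslant\delta_0\quad\text{for }|\alpha|\geqslant2.\]
Fix such an index $N_0$ with $\varepsilon_{N_0}\deg P<\delta_0$, and put $\lambda_j=\partial_jP(a_{N_0})$. For $N\geqslant N_0$, expanding around $a_{N_0}$ shows that $P(a_N)$ differs from
\[P(a_{N_0})+\sum_j\lambda_j\big(f_N(z_j)-f_{N_0}(z_j)\big)\]
by an element of positive value. By Lemma \ref{lem:linear}, there is $\delta>0$ with $w(P(a_N))=-\delta$ for all large $N$. Since $w(P_\alpha(a_N))\geqslant0$ for $\alpha\neq0$, this proves (a).
\end{proof}

\section{A $P$-minimal structure on a $p$-adic field}\label{sec:structure}

Fix a lattice $\Lambda\subseteq F$, with $\Z_p$-basis $e_1,\dots,e_D$. We also write $\Lambda$ for the corresponding lattice in an elementary extension. Choose primes $\ell_1,\dots,\ell_D$, distinct from each other and from $p$ and $\ell$, and let $\Pi\subseteq\Q_{>0}$ be the multiplicative group generated by $\ell,\ell_1,\dots,\ell_D$. Let $\chi\colon\Pi\to(\Lambda,+)$ be the homomorphism with $\chi(\ell)=0$ and $\chi(\ell_j)=e_j$. Define subsets $A$ and $A^a$ of $S\times F$, for $a\in\{\ell,\ell_1,\dots,\ell_D\}$, by their fibers:
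\begin{equation}\label{eq:A}
A_y=f(y)+\Lambda,\qquad A^a_y=f(y^a)-f(y)+\nu(y)\chi(a)+p\Lambda.
\end{equation}
Let $\cL_\Lambda$ be the ring language with constants for the elements of $F$ and predicates for these sets. The set $A$ is a lattice cell of type $\Lambda$. The sets $A^a$ will prevent it from being split in any $P$-minimal expansion. This section is devoted to the following result.

\begin{theorem}\label{thm:pmin}
The structure $(F,\cL_\Lambda)$ is $P$-minimal.
\end{theorem}

Let $\tau\colon L\to L'$ be an isomorphism over $F$ between closed subfields of $\MM$. By Fact \ref{fact:qe}, it is elementary for the ring language. We say that $\tau$ is \emph{good at} $y\in S\cap L$ if, for each predicate $R$ in \eqref{eq:A}, there is $t\in R_y\cap L$ with $\tau t\in R_{\tau y}$. We call $\tau$ \emph{good} if it is good at all $y\in S\cap L$, $|L|=|F|$, and $\Gamma_L\otimes\Q$ has finite dimension.

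Since the fibers $R_y$ are cosets of $F$-definable semi-algebraic groups, good maps are $\cL_\Lambda$-isomorphisms. The identity of $F$ is good, and so is the inverse of a good map.

\begin{lemma}\label{lem:good}
Let $\tau\colon L\to L'$ be an isomorphism of closed fields over $F$.
\begin{itemize}
\item[(a)] $\tau$ is good at every $y\in(S\cap L)\setminus Z$.
\item[(b)] If $\tau$ is good at a point $y\in Z\cap L$ of level $\theta$, it is good at every $y'\in L$ with $y'\sim_\theta y$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\tau$ commutes with each $f_N$. In (a), let $\ell^j$ be the largest power of $\ell$ dividing $\ord y$. For large $N$ we have $f_N(y)\in A_y$ and $f_N(y^a)-f_N(y)+j\chi(a)\in A^a_y$. The same holds for $\tau y$, with the same $j$.

In (b) we have $\ord y'=\ord y$, so $\nu(y')=\nu(y)$. Also, $\ord(y'/y-1)$ exceeds a positive rational multiple of $|\ord y|$. By \eqref{eq:tail2}, for large $N$,
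\[A_{y'}=A_y+f_N(y')-f_N(y),\qquad A^a_{y'}=A^a_y+f_N(y'^a)-f_N(y^a)-f_N(y')+f_N(y).\]
The same identities hold for $\tau y$ and $\tau y'$.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\sigma\colon E\to E'$ be good, and let $x,x'\in\MM$ be such that $\sigma$ carries the ring type of $x$ over $E$ to that of $x'$ over $E'$. Then $\sigma$ extends to a good map sending $x$ to $x'$.
\end{proposition}

\begin{proof}
Let $L_1$ be the relative algebraic closure of $E(x)$, and extend $\sigma$ to an isomorphism $\tau$ of closed fields with domain $L_1$ and $\tau x=x'$. The space $\Gamma_{L_1}\otimes\Q$ has finite dimension. Let $\theta_1<\dots<\theta_u$ be positive representatives of the archimedean classes of $\Gamma_{L_1}\setminus\Z$, and write $w_i,\sim_i$ for $w_{\theta_i},\sim_{\theta_i}$. For $i<j$, the relation $\sim_j$ implies $\sim_i$, so $w_j$-immediate extensions are $w_i$-immediate.

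We treat the levels in increasing order. We construct closed fields $L_1\subseteq\dots\subseteq L_{u+1}$ of cardinality $|F|$, and extend $\tau$ to them, in such a way that
\begin{enumerate}
\item for each $j\geqslant i$, the extension $L_i/E$ is $w_j$-immediate or $w_j$-Abhyankar;
\item $L_{i+1}/L_i$ is $w_i$-immediate;
\item $\tau|_{L_{i+1}}$ is good at all points of $Z\cap L_i$ of level $\theta_i$.
\end{enumerate}
This suffices. Indeed, by (2), $L_{u+1}/L_i$ is $w_i$-immediate for each $i$, and $L_{u+1}$ has value group $\Gamma_{L_1}$. A point of $Z\cap L_{u+1}$ thus has some level $\theta_i$ and is $\sim_i$-equivalent to a point of $Z\cap L_i$. So $\tau$ is good by (3) and Lemma \ref{lem:good}.

Condition (1) holds for $L_1$. If $L_1/E$ is not $w_j$-immediate, then $L_1$ has an element whose value is rationally independent over $w_j(E^\times)$ or whose residue is transcendental, and this element is a transcendence basis.

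Suppose that $L_i$ has been constructed. If $L_i/E$ is $w_i$-immediate, take $L_{i+1}=L_i$; then (3) follows from Lemma \ref{lem:good}(b). So assume that it is not. Then it is not $w_j$-immediate for any $j\geqslant i$, and by (1) it is $w_j$-Abhyankar for all $j\geqslant i$.

\smallskip
\textbf{Choice of points.} Let $Z_i$ be the set of points of $Z\cap L_i$ of level $\theta_i$ that are new with respect to $w_i$ and $E$. Call $y,y'\in Z_i$ \emph{related} if $y^a\sim_iy'^{a'}$ for some integers $a,a'\in\Pi$. This is an equivalence relation. Let $\Omega$ be the set of all defined powers $z^q$, where $q\in\Pi$ and $z$ runs over a set of representatives.

Taking powers with exponent in $\Pi$ respects $\sim_i$ and preserves closed fields. Hence $\Omega\subseteq Z_i$, and each point of $Z_i$ is $\sim_i$-equivalent to a point of $\Omega$. If $z^q\sim_iz'^{q'}$ for representatives $z,z'$, then $z=z'$, and comparing orders gives $q=q'$. So the points of $\Omega$ are pairwise inequivalent, and for $y=z^q\in\Omega$ we may define
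\[b_y=f(y)+\nu(z)\chi(q),\qquad b'_y=f(\tau y)+\nu(\tau z)\chi(q).\]
The set $\Omega$ is closed under $y\mapsto y^a$ for integers $a\in\Pi$. By \eqref{eq:nu} and \eqref{eq:A},
\begin{equation}\label{eq:b}
\begin{aligned}
b_y&\in A_y,&\qquad b_{y^a}-b_y+v_\ell(q)\chi(a)&\in A^a_y,\\
b'_y&\in A_{\tau y},&\qquad b'_{y^a}-b'_y+v_\ell(q)\chi(a)&\in A^a_{\tau y}.
\end{aligned}
\end{equation}

\smallskip
\textbf{Extension of $\tau$.} Take distinct points $z_1,\dots,z_r\in\Omega$, let $b=(b_{z_j})_j$ and $b'=(b'_{z_j})_j$, and let $P\in L_i[Y]$ be non-zero. By \eqref{eq:tail}, Proposition \ref{prop:indep}(b) applies to $b$. It also applies to $b'$, for the extension $\tau L_i/E'$ and the level $\tau\theta_i$. So for large $N$,
\begin{equation}\label{eq:P}
P(b)\sim_{\theta_i}P(a_N)\qquad\text{and}\qquad(\tau P)(b')\sim_{\tau\theta_i}\tau(P(a_N)).
\end{equation}
In particular, the families $(b_y)_{y\in\Omega}$ and $(b'_y)_{y\in\Omega}$ are algebraically independent over $L_i$ and $\tau L_i$. Moreover, $P(b)$ is an $n$-th power in $\MM$ if and only if $(\tau P)(b')$ is one. By Fact \ref{fact:qe}, putting $\tau b_y=b'_y$ gives a map that is elementary for the ring language. Extend it to the relative algebraic closure $L_{i+1}$ of $L_i(b_y\mid y\in\Omega)$.

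Condition (3) now follows from \eqref{eq:b} and Lemma \ref{lem:good}(b). By \eqref{eq:P}, $L_i(b_y\mid y\in\Omega)$ is $w_i$-immediate over $L_i$. So is its algebraic extension $L_{i+1}$, since $L_i$ has divisible $w_i$-value group and relatively algebraically closed residue field. This is (2).

To get (1) for $L_{i+1}$, let $j>i$. It suffices to show that the $b_y$ are $w_j$-units whose residues are algebraically independent over the residue field of $(L_i,w_j)$. The tuples $b$ and $a_N$ are $w_j$-integral, as the points of $\Omega$ have level $\theta_i$. Let $P$ have $w_j$-integral coefficients and non-zero reduction. Then $P(a_N+Y)$ also has non-zero reduction, so $w_j(P_\alpha(a_N))=0$ for some $\alpha$. For large $N$, Proposition \ref{prop:indep} gives $w_i(P(b))=w_i(P(a_N))\leqslant w_i(P_\alpha(a_N))$. Since $w_j$ is coarser than $w_i$, we get $w_j(P(b))\leqslant0$. Hence $w_j(P(b))=0$, as required.
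\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pmin}]
By Proposition \ref{prop:extension} and saturation, the good maps form a back-and-forth system. They are therefore $\cL_\Lambda$-elementary.

Let $\phi(x,c)$ be an $\cL_\Lambda$-formula in one variable, with parameters $c$ in $\MM$. Starting from the identity of $F$, we find a good map whose domain $E$ contains $c$. Then $E$ meets all the fibers \eqref{eq:A} over its own points, so the identity of $E$ is good. By Proposition \ref{prop:extension}, elements of $\MM$ with the same ring type over $E$ have the same $\cL_\Lambda$-type over $E$. By compactness, $\phi(x,c)$ is equivalent to a ring formula $\psi(x,c')$. The existence of such parameters $c'$ is part of the type of $c$. As $\MM$ realizes all types of finite tuples, the conclusion holds in every model of the theory.
\end{proof}

\section{Optimality of the decomposition}\label{sec:optimal}

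Let $K$ be any $P$-minimal structure that expands $(F,\cL_\Lambda)$ or an elementary extension of it. Consider the sets
\[U_{n,m,\gamma}=\{y\in Q_{n,m}\mid\ord y<\gamma\}\subseteq S,\qquad n,m\geqslant1,\ \gamma\leqslant0.\]
They form a filter base, and a property holds for \emph{almost all} $y$ if it holds on one of them. On a small enough set of this form, a given polynomial lies in the same coset of the $N$-th powers as its leading coefficient. So by $P$-minimality and Fact \ref{fact:qe}, every definable function from $S$ to a finite set is constant almost everywhere. Note also that each $U_{n,m,\gamma}$ is stable under $y\mapsto y^a$ for positive integers $a$.

Together with Theorem \ref{thm:pmin}, the next result gives Theorem B.

\begin{theorem}\label{thm:optimal}
Let $Y\subseteq A$ be definable in $K$. Then either $Y_y=\emptyset$ for almost all $y$, or $Y_y=A_y$ for almost all $y$.
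\end{theorem}

\begin{proof}
Suppose not, so that $\emptyset\neq Y_y\subsetneq A_y$ for almost all $y$. Decompose $Y$ by Theorem \ref{thm:main}, and take a cell whose fibers are almost all non-empty. If it is of kind (i) or (ii) with $\lambda\neq0$, keep only the lowest leaf of each fiber, which exists because $A_y$ is bounded. We may thus assume that $Y_y$ is a coset of a proper subgroup $H_y$ of $\Lambda$, where $H_y$ is $\{0\}$ or $\Lambda'[\gamma(y)]$ for a fixed lattice $\Lambda'$.

We have $H_y+p\Lambda\neq\Lambda$. In $F$ this is Nakayama's lemma for $\Z_p$-modules, and for fixed $\Lambda'$ it is a first-order statement about all $\gamma$, so it holds in $K$. Since $\Lambda/p\Lambda$ is finite, there is a single group $H$ with $p\Lambda\subseteq H\subsetneq\Lambda$ such that $H_y+p\Lambda=H$ for almost all $y$. Then $\varphi(y)=Y_y+H$ is a coset of $H$ contained in $A_y$.

For $a\in\{\ell,\ell_1,\dots,\ell_D\}$, put
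\[g_a(y)=A^a_y-\varphi(y^a)+\varphi(y)\ \in K/H.\]
By \eqref{eq:A} we have $A^a_y\subseteq A_{y^a}-A_y$, so $g_a$ takes its values in the finite group $\Lambda/H$. It is therefore constant almost everywhere. On the other hand, since $\chi(\ell)=0$ and $\nu(y^\ell)\equiv\nu(y)+1\bmod p$, the identity
\[A^a_{y^\ell}-A^a_y-A^\ell_{y^a}+A^\ell_y=\chi(a)+p\Lambda\]
holds in $F$, and hence in $K$. For almost all $y$ we obtain
\[0=g_a(y^\ell)-g_a(y)-g_\ell(y^a)+g_\ell(y)=\chi(a)\quad\text{in }K/H,\]
because the terms involving $\varphi$ cancel. Thus $H$ contains $e_1,\dots,e_D$ as well as $p\Lambda$. So $H=\Lambda$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:skolem}
Every finite extension of $\Q_p$ carries a $P$-minimal structure without definable Skolem functions. It can be chosen so that no $P$-minimal expansion of any of its elementary extensions has definable Skolem functions in the field sort.
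\end{corollary}

\begin{proof}
Take $(F,\cL_\Lambda)$, for any $\Lambda$. The graph of a definable section of $A\subseteq K^2$ would contradict Theorem \ref{thm:optimal}.
\end{proof}

\begin{corollary}\label{cor:order}
Let $\Lambda$ have order $k$. In any $K$ as above, every finite partition of $A$ into classical cells and regular clustered cells contains a clustered cell of order at least $k$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:optimal}, some cell $X$ of the partition has $X_y=A_y$ for almost all $y$. If $X$ were classical, with center $c$ and coset $\lambda Q_{n,m}$, then $\lambda\neq0$. The condition $t-c(y)\in\lambda Q_{n,m+1}$ would then cut out a non-empty proper subset of each of these fibers, contradicting the theorem.

So $X$ is a regular clustered cell, of order $k'$ say. The union of its top leaves is definable, so by the theorem it equals $A_y$ for almost all $y$. Hence $\Lambda$ is a union of $k'$ balls of equal radius, and $k'\geqslant k$.
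\end{proof}

We can now answer \cite[Question 7.4]{CCL} for every $p$-adic field.

\begin{corollary}\label{cor:dichotomy}
For a finite extension $F$ of $\Q_p$, the following are equivalent:
\begin{itemize}
\item[(i)] $F=\Q_p$;
\item[(ii)] in every $P$-minimal structure on a field $K\equiv F$, every regular clustered cell has a finite partition into regular clustered cells of order $1$;
\item[(iii)] there is $k$ such that, in every $P$-minimal structure on $F$, every definable subset of $F^2$ has a finite partition into classical cells and regular clustered cells of order at most $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary \ref{cor:Qp} gives (i)$\Rightarrow$(ii), and Theorem \ref{thm:main} gives (ii)$\Rightarrow$(iii). Suppose that $F\neq\Q_p$, and let $\Lambda=\Z_p+p^j\cO_F$ with $j\geqslant1$. The group $\Lambda/p^j\cO_F$ is cyclic of order $p^j$. If it contained $\pi^{-1}p^j\cO_F/p^j\cO_F$, the latter would be its subgroup of order $p$, generated by $p^{j-1}$. The residue field would then have $p$ elements and $\ord p$ would be $1$, which forces $F=\Q_p$. So $\Lambda$ has order $p^j$, and (iii) fails by Theorem \ref{thm:pmin} and Corollary \ref{cor:order}.
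\end{proof}

\subsection{Final remarks}

Theorem \ref{thm:optimal} says more than that large orders are needed. Every finite partition of $A$ has a piece whose fibers are almost all cosets of $\Lambda$. So any notion of cell that decomposes the definable sets of all $P$-minimal structures on $F$ must allow cosets of every lattice as fibers. This remains true if one may first pass to a $P$-minimal expansion.

The integration results of \cite{CL} and \cite{exp} concern $P$-minimal structures on $p$-adic fields, and they were proved without assuming Skolem functions. Corollary \ref{cor:skolem} shows that this generality is not vacuous.

Our construction relies on exponents that accumulate and have unbounded denominators. By Corollary \ref{cor:skolem}, it is not a reduct of the subanalytic structure, and it leaves the following question unanswered.

\begin{question}
Does every structure on a $p$-adic field that lies between the semi-algebraic and the subanalytic structure have definable Skolem functions?
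\end{question}

\begin{thebibliography}{99}

\bibitem{Abh} S. Abhyankar, \emph{Two notes on formal power series}, Proc. Amer. Math. Soc. 7 (1956).

\bibitem{CCL} S. Chambille, P. Cubides Kovacsics and E. Leenknegt, \emph{Clustered cell decomposition in $P$-minimal structures}, arXiv:1612.02683.

\bibitem{note} S. Chambille, P. Cubides Kovacsics and E. Leenknegt, \emph{A note on clustered cells}, arXiv:1703.03731.

\bibitem{exp} S. Chambille, P. Cubides Kovacsics and E. Leenknegt, \emph{Exponential-constructible functions in $P$-minimal structures}, arXiv:1802.08508.

\bibitem{Clu} R. Cluckers, \emph{Presburger sets and $P$-minimal fields}, J. Symb. Logic 68 (2003).

\bibitem{CD} P. Cubides Kovacsics and F. Delon, \emph{Definable completeness of $P$-minimal fields and applications}, arXiv:2007.07521.

\bibitem{CL} P. Cubides Kovacsics and E. Leenknegt, \emph{Integration and cell decomposition in $P$-minimal structures}, arXiv:1502.06467.

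\bibitem{CN} P. Cubides Kovacsics and K. H. Nguyen, \emph{An example of a $P$-minimal structure without definable Skolem functions}, arXiv:1605.00945.

\bibitem{DH} L. Darni\`ere and I. Halupczok, \emph{Cell decomposition and classification of definable sets in $p$-optimal fields}, J. Symb. Logic 82 (2017), arXiv:1412.2571.

\bibitem{Den84} J. Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. 77 (1984).

\bibitem{Den86} J. Denef, \emph{$p$-adic semi-algebraic sets and cell decomposition}, J. Reine Angew. Math. 369 (1986).

\bibitem{HM} D. Haskell and D. Macpherson, \emph{A version of o-minimality for the $p$-adics}, J. Symb. Logic 62 (1997).

\bibitem{HMR} E. Hrushovski, B. Martin and S. Rideau, \emph{Definable equivalence relations and zeta functions of groups}, with an appendix by R. Cluckers, J. Eur. Math. Soc. 20 (2018).

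\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942).

\bibitem{LeGal} O. Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. 19 (2010).

\bibitem{Mac} A. Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symb. Logic 41 (1976).

\bibitem{Mou} M.-H. Mourgues, \emph{Cell decomposition for $P$-minimal fields}, Math. Log. Q. 55 (2009).

\bibitem{PR} A. Prestel and P. Roquette, \emph{Formally $p$-adic fields}, Lecture Notes in Math. 1050, Springer, 1984.

\end{thebibliography}

\end{document}
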